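\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}

\title[Singular times for the 2D thin-film equation]{Singular times for the two-dimensional thin-film equation: No-slip mobility, endpoint entropy, and partial regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
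The height of a viscous film that does not slip on a planar substrate is modelled by $\partial_t h+\dv(h^3\nabla\Delta h)=0$. Global weak solutions have been available since the 1990s. Even for smooth positive data, it has remained open whether they are positive, let alone smooth, at almost every time.

We answer this question on the two-dimensional torus. If $\int h_0^{-3/2}<\infty$, then every weak solution is positive and smooth outside a compact set of times with zero $1/2$-dimensional Minkowski content. No energy inequality is assumed. The same holds for the mobilities $h^n$ with $n\geq3$ if $\int h_0^{3/2-n}<\infty$, with a smaller dimension for $n>3$. In this class of data the statement is false for $2<n<3$. For $3\leq n<4$ we also show that a smooth solution can break down only by rupture. The main ingredient is a lower bound on the lifetime of a positive film that does not depend on its minimum.
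\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Degenerate parabolic equations of fourth order obey no comparison principle. A solution that starts positive may therefore reach zero, where the equation stops being parabolic. Weak solutions continue past such an event, but their construction does not tell whether they become classical again, or how much time they spend in a degenerate state.

We study this question for the \emph{thin-film equation}
\begin{equation}\label{eq:TFE}
\partial_t h+\dv(h^n\nabla\Delta h)=0\quad\text{on }(0,\infty)\times\T^2,\qquad h(0)=h_0\geq0,
\end{equation}
where $\T^2=\R^2/\Z^2$. Call a time \emph{regular} if $h$ is positive and smooth on the whole torus at all nearby times, and \emph{singular} otherwise. Our aim is to bound the size of the set $\Sigma$ of singular times. Subsection \ref{ss:intro_main} presents the result in the physical case $n=3$, and Subsection \ref{ss:strategy} outlines the proof.

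\subsection{Singular times for the no-slip thin-film equation}\label{ss:intro_main}

\subsubsection{Physical background and related literature}
Equation \eqref{eq:TFE} is the lubrication model for a liquid layer of height $h$ driven by surface tension \cite{ODB}. The exponent $n$ reflects the boundary condition at the substrate, and the no-slip condition gives $n=3$. The film \emph{ruptures} if its minimum tends to zero in finite time.

In one space dimension, Bernis and Friedman \cite{BF} constructed nonnegative weak solutions and excluded rupture for $n\geq4$. The monotonicity of $\int h^{3/2-n}$ lowered this threshold to $7/2$, see \cite{BBDK,BBD,BP}. Very recently, Hilder and Jansen excluded rupture for $n\geq 87/38$ by a computer-assisted construction of higher-order entropies \cite{HJ1}, and proved that it occurs for $0<n<1$ \cite{HJ2}. All these positivity results combine an entropy bound with a H\"older bound that is uniform in time, and they are one-dimensional.

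Much less is known in the physical dimension two, where the energy $\int|\nabla h|^2$ does not even control $\sup h$. Weak solutions were constructed by Elliott and Garcke \cite{EG} and by Gr\"un \cite{Gr}. Dal Passo, Garcke and Gr\"un \cite{DGG} established the entropy estimates for $\int h^\beta$ in the open range $\frac32-n<\beta<3-n$, and local versions are in \cite{BDGG}. For $\beta$ close to the left endpoint, they show that at almost every time $h$ vanishes at least like $|x-x_0|^{4/3-\varepsilon}$ at a zero $x_0$, while $h^{3/2-n+\varepsilon}$ is integrable. This gives positivity at almost every time if $n>3$. It just misses the no-slip case, and it does not provide any interval of times on which the solution is classical.

Cornalba, Fischer and Maringov\'a Kokavcov\'a \cite{CFM} recently obtained the first regularity theorem for two-dimensional weak solutions that goes beyond the integral estimates. They proved H\"older continuity for $2-\sqrt{4/5}<n<3$. As they explain, their method cannot reach $n=3$, because the Bernis inequalities fail there.

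\subsubsection{Bounds on singular times}
We write $\M^s$ and $\Ha^s$ for the upper Minkowski content and the Hausdorff measure, see Subsection \ref{ss:fractal}.

\begin{theorem}[No-slip films -- Special case of Theorems \ref{t:main} and \ref{t:rupture}]\label{t:intro}
Let $n=3$, and let $0\leq h_0\in H^1(\T^2)$ satisfy $\int h_0^{-3/2}<\infty$. Then the following hold for every weak solution $h$ to \eqref{eq:TFE}.
\begin{enumerate}[{\rm(1)}]
\item {\rm(Size)} The set $\Sigma$ is compact, and $\M^{1/2}(\Sigma)=\Ha^{1/2}(\Sigma)=0$.
\item {\rm(Rupture)} Every $t_*\in\Sigma\setminus\{0\}$ is the limit from the left of regular times $t_k$ with $\min h(t_k)\to0$.
\end{enumerate}
\end{theorem}

The theorem covers all $H^1$ data that are bounded away from zero, of any size. Both hypotheses are borderline: by Theorem \ref{t:sharp}, the set $\Sigma$ may contain an interval if one lowers either the integrability exponent $3/2$ or the mobility exponent $3$.

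Part (1) is the exact counterpart of the theorem of Leray \cite{Le} and Scheffer \cite{Sch} for the 3D Navier--Stokes equations, in the box-counting form of \cite{RS,Ku}. We follow their scheme, in which one restarts a strong solution at almost every time, identifies it with the weak one, and bounds its lifetime from below through an integrable dissipation. This scheme was applied to a semilinear fourth-order equation in \cite{BR}, and formulated for abstract semilinear stochastic equations in \cite{Ag}. Those results rely on a uniformly parabolic leading part and do not apply to \eqref{eq:TFE}.

\subsection{Scaling and the role of the endpoint entropy}\label{ss:strategy}
For a positive function $f$ on an open set $U$, put
\begin{equation}\label{eq:QD}
\Q(f;U)=\int_U\sqrt f\,\big|\nabla^2\sqrt f\big|^2,\qquad \D(f;U)=\int_U f^n|\nabla\Delta f|^2 .
\end{equation}
We omit $U$ if $U=\T^2$. The first functional is dissipated by the \emph{endpoint} entropy $\int h^{3/2-n}$, and the second by the energy.

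The exponents can be guessed as follows. A feature of height $H$ and width $L$ evolves on the time scale $T=L^4/H^n$, and it contributes
\[
\Q\approx H^{(3-n)/2}\,T^{-1/2},\qquad \D\approx H^2\,T^{-1}.
\]
For $n=3$ the height drops out of the first relation. This suggests a lifetime of order $\Q^{-2}$, however thin the film is, and hence the dimension $1/2$. For $n>3$, optimizing over $H$ suggests $\Q+\D\gtrsim T^{-(n-1)/(n+1)}$ and the dimension $2/(n+1)$.

The difficulty is that both functionals are degenerate. Indeed, $\Q$ vanishes on squares of affine functions, and $\D$ vanishes on cones and parabolic droplets. We therefore replace integral inequalities of Bernis type by two pointwise statements.
\begin{itemize}
\item \emph{Flatness} -- Proposition \ref{p:flat}. For $n=3$, a film $f$ stays comparable to $f(x)$ on the ball about $x$ of radius $(\theta f(x)^3)^{1/4}$, where $\theta^{-1/2}\approx\Q(f)+\|f\|_\infty^{3/2}$. We rescale at a point where this property is about to fail and prove a Liouville theorem for the limit, in the spirit of \cite{PQS}. The extremal choice of the point excludes the degenerate profiles.
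\item \emph{Lifetime} -- Proposition \ref{p:life}. On each of these balls the rescaled equation is uniformly parabolic, and all of them have the same time scale $\theta$. Uniformly local estimates then give a lifetime of order $\theta$.
\end{itemize}
Balls on which the height varies by a bounded factor are also used in \cite{CFM}. In our setting, flatness forces $f\lesssim|x-x_0|^{4/3}$ at a zero, with no loss in the exponent. Since $|x|^{-2}$ just fails to be integrable, this also settles positivity for $n=3$.

\subsection{Open problems}
We do not prove that $\Sigma=\{0\}$, so finite-time rupture of a two-dimensional no-slip film is not excluded. We do not know whether our dimension bounds are optimal, or whether weak solutions are unique after a singular time. The example of Theorem \ref{t:sharp} has a zero at the initial time, and it leaves open the case of strictly positive data with $n<3$.

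\subsection{Notation}
Throughout, $n>2$. Functions on $\T^2$ are identified with periodic functions on $\R^2$. Integrals without a domain are over $\T^2$, and $\|\cdot\|_p$ is the $L^p$ norm. The open ball of radius $r$ about $x$ is $B_r(x)$, and $B_r=B_r(0)$. We write $a\lesssim b$ if $a\leq Cb$, and specify the dependence of $C$ where it matters. Functions in $H^2_{\rm loc}$ are identified with their continuous representatives. In \eqref{eq:QD}, $f$ is positive and in $H^2_{\rm loc}(U)$, and $\D(f;U)=\infty$ unless $\nabla\Delta f\in L^2_{\rm loc}(U)$.

\section{Preliminaries}

\subsection{Minkowski content and dimension}\label{ss:fractal}
For a bounded set $A\subset\R$, let $N(A,\eta)$ be the least number of closed intervals of length $2\eta$ that cover $A$. We set
\[
\M^s(A)=\limsup_{\eta\downarrow0}\eta^sN(A,\eta),\qquad \dim_{\M}A=\inf\{s>0:\M^s(A)=0\}.
\]
Since $\Ha^s(A)\leq2^s\M^s(A)$, all the bounds below also hold for the Hausdorff measure and dimension.

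\subsection{Weak and strong solutions}

\begin{definition}[Weak solutions]\label{d:weak}
Let $0\leq h_0\in H^1(\T^2)$. A function $h\geq0$ is a \emph{weak solution} to \eqref{eq:TFE} if the following hold.
\begin{enumerate}[{\rm(1)}]
\item {\rm(Regularity)} $h\in L^\infty(0,\infty;H^1)\cap C([0,\infty);L^2)$, $\Delta h\in L^2((0,\infty)\times\T^2)$, and $h(0)=h_0$.
\item {\rm(Equation)} There is $j\in L^2((0,\infty)\times\T^2;\R^2)$ such that $J=h^{n/2}j$ satisfies $\partial_th+\dv J=0$ in distributions and, for a.e.\ $t$,
\begin{equation}\label{eq:flux}
\int J(t)\cdot\xi=-\int\Delta h(t)\,\dv\big(h(t)^n\xi\big)\quad\text{for all }\xi\in C^\infty(\T^2;\R^2).
\end{equation}
\end{enumerate}
\end{definition}

Identity \eqref{eq:flux} expresses $J=h^n\nabla\Delta h$. No energy or entropy inequality is part of the definition. We shall use the following consequences of it.

First, $\int h(t)$ is constant and $h\in L^\infty(0,\infty;L^q)$ for all $q<\infty$. Hence $J\in L^2(0,\infty;L^{4/3})$, while $h\in L^2(0,T;W^{1,4})$ for all $T<\infty$.

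Second, for a.e.\ $t$ we have $h(t)\in H^2$, and \eqref{eq:flux} extends to $\xi\in H^1$ by density. If in addition $h(t)>0$ on $\T^2$, then replacing $\xi$ by $h(t)^{-n}\xi$ gives $\nabla\Delta h(t)=h(t)^{-n}J(t)$. In this case
\begin{equation}\label{eq:Dj}
\D(h(t))=\|j(t)\|_2^2 .
\end{equation}

Third, the Gagliardo--Nirenberg inequality $\|f\|_\infty^{q+2}\lesssim\|f\|_q^{q}\|f\|_{H^2}^{2}$ gives, for every $q\in[1,\infty)$,
\begin{equation}\label{eq:sup}
\|h(t)\|_\infty^q\leq C_{q,h}\big(1+\|\Delta h(t)\|_2^2\big)\quad\text{for a.e.\ }t .
\end{equation}

The next result is essentially due to \cite{EG,Gr}. A short proof in our formulation is given in Subsection \ref{ss:existence}.

\begin{proposition}[Existence and compactness]\label{p:existence}
Let $0\leq h_0\in H^1$ satisfy $\int h_0^{2-n}<\infty$. Then there is a weak solution for which
\begin{equation}\label{eq:norms}
\|h\|_{L^\infty(0,\infty;H^1)}+\|\Delta h\|_{L^2((0,\infty)\times\T^2)}+\|j\|_{L^2((0,\infty)\times\T^2)}
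\end{equation}
is bounded in terms of $n$, $\|h_0\|_{H^1}$ and $\int h_0^{2-n}$. Moreover, every sequence of weak solutions with \eqref{eq:norms} bounded has a subsequence that converges to a weak solution in $C([0,T];L^2)$ for all $T<\infty$.
\end{proposition}

\begin{definition}[Strong solutions]
A \emph{strong solution} on a compact interval $I$ is a function
\[
g\in L^\infty(I;H^2)\cap L^2(I;H^4)\cap H^1(I;L^2)\quad\text{with}\quad \inf g>0
\]
that satisfies $\partial_tg+\dv(g^n\nabla\Delta g)=0$ almost everywhere.
\end{definition}

From the classical theory we need only that every positive $f\in C^\infty(\T^2)$ is the initial value of a unique smooth positive solution on some interval $[0,T)$. This is short-time existence for quasilinear parabolic equations on compact manifolds, see e.g.\ \cite{MM}, applied after modifying $s\mapsto s^n$ for $s\leq\frac12\min f$.

\section{Singular times and their fractal dimension}

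\subsection{Regular and singular times}

\begin{definition}[Regular and singular times]
Let $h$ be a weak solution. A time $t_0>0$ is \emph{regular} if $h$ agrees with a positive $C^\infty$ function on $I\times\T^2$ for some open interval $I\ni t_0$. All other times in $[0,\infty)$ are \emph{singular}, and they form the set $\Sigma$.
\end{definition}

The set $\Sigma$ is closed and contains $0$.

\subsection{Bounds on the dimension of singular times}
Our main assumption is
\begin{equation}\label{eq:S0}
S_0:=\int h_0^{3/2-n}<\infty .
\end{equation}
It implies $\int h_0^{2-n}<\infty$, so that weak solutions exist by Proposition \ref{p:existence}.

\begin{theorem}[Size of the set of singular times]\label{t:main}
Let $n\geq3$, and let $h$ be a weak solution whose initial datum satisfies \eqref{eq:S0}. Then $\Sigma$ is compact and $\M^{1/2}(\Sigma)=0$. More precisely,
\begin{align*}
\M^{2/(n+1)}(\Sigma)&=0&&\text{if }3\leq n<4,\\
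\dim_{\M}\Sigma&\leq\tfrac{n-2}{2n-3}&&\text{if }n\geq4 .
\end{align*}
\end{theorem}

The next result describes the solution just before a singular time.

\begin{theorem}[Singularities are ruptures]\label{t:rupture}
Let $3\leq n<4$, let $h$ be as in Theorem \ref{t:main}, and let $t_*\in\Sigma\setminus\{0\}$. Then
\begin{equation}\label{eq:rupture}
\int_0^{t_*}\frac{(\min h(t))^2}{t_*-t}\dd t<\infty .
\end{equation}
If $n=3$, then there is an absolute constant $c>0$ such that
\begin{equation}\label{eq:rate}
\Q(h(t))+\|h(t)\|_\infty^{3/2}\geq c\,(t_*-t)^{-1/2}\quad\text{for a.e.\ }t<t_* .
\end{equation}
Moreover, for $3\leq n<4$, a smooth positive solution $g$ with finite maximal existence time $T$ satisfies $\liminf_{t\uparrow T}\min g(t)=0$.
\end{theorem}

\subsection{Optimality of the assumptions}

\begin{theorem}[An interval of singular times]\label{t:sharp}
Let $2<n\leq3$ and
\[
h_0(x)=(\sin^2\pi x_1+\sin^2\pi x_2)^{2/n}.
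\]
Then $\int h_0^{-p}<\infty$ for all $0<p<n/2$, and there are $\tau>0$ and a weak solution with initial datum $h_0$ such that $[0,\tau]\subset\Sigma$.
\end{theorem}

If $n<3$, then $n-\frac32<\frac n2$, so this datum satisfies \eqref{eq:S0} and Theorem \ref{t:main} fails. If $n=3$, it shows that the exponent in \eqref{eq:S0} cannot be relaxed. The vanishing order $4/n$ is familiar from the waiting time phenomenon \cite{DGiG}.

\section{The lifetime of positive films and proofs of the main results}

The proofs rest on four propositions. The first two concern positive films and use the following notion.

\begin{definition}[Flat films]\label{d:flat}
Let $m\in(0,4)$ and $\theta,K>0$. For a positive $f\in H^2(\T^2)$ and $x\in\T^2$, set
\[
\rho(x)=\big(\theta f(x)^m\big)^{1/4},\qquad F_x(z)=\frac{f(x+\rho(x)z)}{f(x)}\quad(z\in\R^2).
\]
We say that $f$ is \emph{$(m,\theta,K)$-flat} if, for all $x\in\T^2$,
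\[
|F_x-1|\leq\tfrac12\ \text{ on }B_1\qquad\text{and}\qquad\|F_x\|_{H^2(B_{1/2})}\leq K .
\]
\end{definition}

Distinguishing whether or not $|x-y|\leq\rho(x)$, we see that a flat film satisfies
\begin{equation}\label{eq:growth}
f(x)\leq\max\big\{2f(y),\,(|x-y|^4/\theta)^{1/m}\big\}\quad\text{for all }x,y .
\end{equation}
A reader interested only in the no-slip case may take $m=n=3$.

\begin{proposition}[Flatness from dissipation]\label{p:flat}
Let $m\in[3,4)$. There are $\varepsilon_1\in(0,1)$ and $K>0$, depending only on $n$ and $m$, with the following property. Let $f\in H^2(\T^2)$ be positive, and let $\theta>0$ satisfy $\theta\|f\|_\infty^m\leq\varepsilon_1$ and
\begin{equation}\label{eq:small}
\min\Big\{\theta^{1/2}f(x)^{(m-3)/2}\,\Q(f),\ \theta f(x)^{m-n-2}\,\D(f)\Big\}\leq\varepsilon_1\quad\text{for all }x\in\T^2 .
\end{equation}
Then $f$ is $(m,\theta,K)$-flat.
\end{proposition}

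\begin{proposition}[Lifetime of flat films]\label{p:life}
Let $m\in(0,4)$ with $m\leq n$, and let $f$ be $(m,\theta,K)$-flat. Then there is a strong solution $g$ with $g(0)=f$ on $[0,\tau]$, where
\[
\tau=c\,\theta\,\|f\|_\infty^{m-n}\quad\text{and}\quad c=c(n,m,K)>0 .
\]
It is smooth on $(0,\tau]\times\T^2$ and satisfies $\frac12f\leq g(t)\leq\frac32f$ for all $t\in[0,\tau]$.
\end{proposition}

The other two propositions concern weak solutions.

\begin{proposition}[Endpoint entropy estimate]\label{p:entropy}
Let $h$ be a weak solution, and assume \eqref{eq:S0}. Then
\[
\sup_{t\geq0}\int h(t)^{3/2-n}\leq S_0\qquad\text{and}\qquad\sup_{\eta>0}\int_0^\infty\Q(h(t)+\eta)\dd t\leq S_0 .
\]
\end{proposition}

\begin{proposition}[Weak-strong uniqueness]\label{p:ws}
Let $h$ be a weak solution with $\int h_0^{2-n}<\infty$. Let $s\geq0$, and let $g$ be a strong solution on $[s,s+\tau]$ with $g(s)=h(s)$. Then $h=g$ on $[s,s+\tau]$.
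\end{proposition}

We first deduce the main results. Propositions \ref{p:flat} and \ref{p:life} are proved in Subsections \ref{ss:flat} and \ref{ss:life}, and Propositions \ref{p:entropy} and \ref{p:ws} in Section \ref{s:weak}.

\subsection{Proofs of Theorems \ref{t:main}, \ref{t:rupture} and \ref{t:sharp}}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1: For a.e.\ $t$, the function $h(t)$ is in $H^2$ and positive on $\T^2$. Moreover,}
\begin{equation}\label{eq:integrable}
\int_0^\infty\big(\Q(h(t))+\D(h(t))\big)\dd t<\infty .
\end{equation}
Let $q(t)=\liminf_{k\to\infty}\Q(h(t)+1/k)$. By Proposition \ref{p:entropy} and Fatou's lemma, $q\in L^1(0,\infty)$. Fix $t$ with $h(t)\in H^2$ and $q(t)<\infty$. Along a subsequence, the functions $f_k=h(t)+1/k$ have $\Q(f_k)$ and $\|f_k\|_\infty$ bounded. By Proposition \ref{p:flat} with $m=3$, they are $(3,\theta,K)$-flat for some $\theta>0$ independent of $k$.

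Suppose that $h(t,y)=0$. Letting $k\to\infty$ in \eqref{eq:growth}, we obtain
\[
h(t,x)\leq\theta^{-1/3}|x-y|^{4/3}\quad\text{for all }x .
\]
Since $\frac43(n-\frac32)\geq2$, this gives $\int h(t)^{3/2-n}=\infty$, contradicting Proposition \ref{p:entropy}. Hence $h(t)>0$, and therefore $q(t)=\Q(h(t))$. Together with \eqref{eq:Dj}, this proves \eqref{eq:integrable}.

\smallskip
\emph{Step 2: Let $m\in[3,4)$ with $m\leq n$, and put $\sigma_m=\frac{n-1}{2n+1-m}\in(0,1)$. Let $\sigma=\sigma_m$ if $m=n$, and let $\sigma\in(0,\sigma_m)$ otherwise. There are $C_0>0$ and $\Psi\in L^1(0,\infty)$ such that}
\begin{equation}\label{eq:leray}
(t_*-t)^{-\sigma}\leq C_0+\Psi(t)\quad\text{\emph{for all $t_*\in\Sigma$ and a.e.\ $t<t_*$.}}
\end{equation}
Let $t$ be as in Step 1, and set $f=h(t)$. Suppose that $\theta$ satisfies the hypotheses of Proposition \ref{p:flat}. By Propositions \ref{p:life} and \ref{p:ws}, $h$ is then positive and smooth on $(t,t+\tau)\times\T^2$, with $\tau$ as in Proposition \ref{p:life}. Thus
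\begin{equation}\label{eq:restart}
t_*-t\geq c\,\theta\,\|h(t)\|_\infty^{m-n}\quad\text{for all }t_*\in\Sigma\cap(t,\infty).
\end{equation}
To choose $\theta$, note that for all $H,\theta>0$,
\[
\min\big\{\theta^{1/2}H^{(m-3)/2},\ \theta H^{m-n-2}\big\}\leq\theta^{\sigma_m}.
\]
Indeed, the first entry is nondecreasing in $H$, the second is decreasing, and both equal $\theta^{\sigma_m}$ at $H=\theta^{1/(2n+1-m)}$. Hence we may define $\theta$ by
\[
\varepsilon_1\theta^{-\sigma_m}=\Q(f)+\D(f)+\|f\|_\infty^{m\sigma_m}.
\]
By \eqref{eq:restart}, and Young's inequality if $m<n$, there is $p\in[1,\infty)$ such that
\[
(t_*-t)^{-\sigma}\lesssim\theta^{-\sigma}\|f\|_\infty^{(n-m)\sigma}\lesssim1+\Q(f)+\D(f)+\|f\|_\infty^p .
\]
Now \eqref{eq:leray} follows from \eqref{eq:sup} and \eqref{eq:integrable}, with $\Psi=C(\Q(h)+\D(h)+\|\Delta h\|_2^2)$.

\smallskip
\emph{Step 3: Conclusion.} Let $\eta>0$ be so small that $\eta^{-\sigma}\geq2C_0$. Let $t_1<\dots<t_k$ be points of $\Sigma\cap[\eta,\infty)$ at mutual distance at least $\eta$. The intervals $(t_i-\eta,t_i)$ are disjoint, and $\Psi\geq\frac12\eta^{-\sigma}$ a.e.\ on each of them by \eqref{eq:leray}. Therefore
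\[
k\,\eta^{1-\sigma}\leq2\int_{\{\Psi\geq\eta^{-\sigma}/2\}}\Psi\dd t .
\]
In particular, $k$ is bounded for fixed $\eta$, so $\Sigma$ is bounded and hence compact. For a maximal family we have $N(\Sigma,\eta)\leq k+1$. The right-hand side above tends to zero with $\eta$, and we conclude that $\M^{1-\sigma}(\Sigma)=0$.

If $n<4$, take $m=n$, which gives $1-\sigma=\frac2{n+1}$. If $n\geq4$, let $\sigma\uparrow\sigma_m$ and $m\uparrow4$, so that $1-\sigma\to\frac{n-2}{2n-3}<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rupture}]
We use \eqref{eq:restart} with $m=n$ and two other choices of $\theta$. Let $f=h(t)$ and $\mu=\min f$. By the second entry in \eqref{eq:small}, we may take $\varepsilon_1\theta^{-1}=\mu^{-2}\D(f)+\|f\|_\infty^n$. This yields
\[
\frac{\mu^2}{t_*-t}\lesssim\D(h(t))+\|h(t)\|_\infty^{n+2},
\]
and \eqref{eq:rupture} follows from \eqref{eq:sup} and \eqref{eq:integrable}. For $n=3$, the first entry in \eqref{eq:small} allows $\varepsilon_1\theta^{-1/2}=\Q(f)+\|f\|_\infty^{3/2}$, which gives \eqref{eq:rate}.

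For the last assertion, let $h$ be a weak solution with $h_0=g(0)$. Then $h=g$ on $[0,T)$ by Proposition \ref{p:ws}, and $T\in\Sigma$ by maximality. Since $(T-t)^{-1}$ is not integrable, the claim follows from \eqref{eq:rupture}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
The only zero of $h_0$ is the origin, and $h_0$ is comparable to $|x|^{4/n}$ near it. This gives the integrability claim, and in particular $\int h_0^{2-n}<\infty$. For $\eta\in(0,1]$, let
\[
u_\eta=(\eta^2+\sin^2\pi x_1+\sin^2\pi x_2)^{1/2},\qquad f_\eta=u_\eta^{4/n}.
\]
Then $|\nabla u_\eta|\leq\pi$ and $u_\eta|\nabla^2u_\eta|\lesssim1$, uniformly in $\eta$. For $f_\eta$ and $m=n$, Definition \ref{d:flat} gives $\rho=\theta^{1/4}u_\eta$ and $F_x=U_x^{4/n}$, where $U_x(z)=u_\eta(x+\rho(x)z)/u_\eta(x)$. For small $\theta$ we have, on $B_1$,
\[
|U_x-1|\leq\pi\theta^{1/4},\qquad|\nabla U_x|\leq\pi\theta^{1/4},\qquad|\nabla^2U_x|\lesssim1 .
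\]
Thus $f_\eta$ is $(n,\theta,K)$-flat with $\theta$ and $K$ independent of $\eta$.

Let $h_\eta$ be the weak solution with datum $f_\eta$ from Proposition \ref{p:existence}. By Propositions \ref{p:life} and \ref{p:ws}, we have $h_\eta(t)\leq\frac32f_\eta$ for $t\leq\tau:=c\theta$. The quantities $\|f_\eta\|_{H^1}$ and $\int f_\eta^{2-n}$ are bounded. Hence, as $\eta\downarrow0$, a subsequence of $h_\eta$ converges to a weak solution $h$ with datum $h_0$. It satisfies $h(t)\leq\frac32h_0$ for all $t\in[0,\tau]$, so none of these times is regular.
\end{proof}

\subsection{Flatness from dissipation -- Proof of Proposition \ref{p:flat}}\label{ss:flat}
In this subsection $\kappa=m/4\in[\frac34,1)$, and constants depend only on $n$ and $m$.

\begin{lemma}\label{l:local}
Let $F\in H^2(B_1)$ satisfy $|F-1|\leq\frac12$ and $\min\{\Q(F;B_1),\D(F;B_1)\}\leq1$. Then $\|F\|_{H^2(B_{1/2})}\leq K$ for a constant $K=K(n)$.
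\end{lemma}

\begin{proof}
If $\Q(F;B_1)\leq1$, then $\sqrt F$ is bounded in $H^2(B_1)$, which is an algebra. If $\D(F;B_1)\leq1$, then $\|\Delta F-a\|_{L^2(B_1)}\lesssim1$ for some $a\in\R$ by Poincar\'e's inequality. Testing with a fixed bump function and using $|F|\leq\frac32$, we get $|a|\lesssim1$. The interior $H^2$ estimate for the Laplacian concludes the proof.
\end{proof}

Let $\mathscr F$ be the class of continuous functions $F:\R^2\to[0,\infty)$ such that
\begin{gather}
|F(z')-F(z)|\leq\tfrac12F(z)\quad\text{whenever }|z'-z|\leq F(z)^\kappa,\label{eq:F1}\\
F(0)=1\qquad\text{and}\qquad\max_{|z|\leq1}|F(z)-1|=\tfrac12 .\label{eq:F2}
\end{gather}
This class is closed under locally uniform convergence and contains no constant. As in \eqref{eq:growth}, its elements satisfy
\begin{equation}\label{eq:F3}
F(z)\leq\max\big\{2F(z'),\,|z-z'|^{1/\kappa}\big\}\quad\text{for all }z,z'\in\R^2 .
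\end{equation}
Since $1<1/\kappa<2$, they grow subquadratically at infinity and vanish superlinearly at their zeros. These two properties drive the next lemma.

\begin{lemma}[Rigidity]\label{l:rigid}
There is $\varepsilon\in(0,1)$ such that every positive $F\in\mathscr F\cap H^2_{\rm loc}(\R^2)$ satisfies
\[
\min\{\Q(F;B_{1/\varepsilon}),\D(F;B_{1/\varepsilon})\}>\varepsilon .
\]
\end{lemma}

\begin{proof}
Otherwise there are positive $F_k\in\mathscr F\cap H^2_{\rm loc}$ and $R_k\to\infty$ such that either $\Q(F_k;B_{R_k})\to0$ or $\D(F_k;B_{R_k})\to0$.

\smallskip
\emph{Step 1: A subsequence converges locally uniformly to some $F\in\mathscr F$.} By \eqref{eq:F3} with $z'=0$, the sequence is locally bounded. Fix $z\in\R^2$ and $\delta\in(0,1)$. If $F_k(z)\leq\delta$, then $0<F_k\leq2\delta$ on $B_{\delta^\kappa}(z)$ by \eqref{eq:F3}. If $F_k(z)>\delta$ and $k$ is large, depending on $z$ and $\delta$, then Lemma \ref{l:local} applies to
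\[
\zeta\mapsto F_k\big(z+F_k(z)^\kappa\zeta\big)/F_k(z).
\]
Here we use \eqref{eq:F1} and the fact that $F_k(z)$ ranges in a compact subset of $(0,\infty)$. These $F_k$ are therefore bounded in $H^2$, hence in $C^{1/2}$, on $B_{\delta^\kappa/2}(z)$. It follows that $(F_k)$ is equicontinuous at every point, and the Arzel\`a--Ascoli theorem applies.

\smallskip
\emph{Step 2: Contradiction.} Let $\Omega$ be the connected component of $\{F>0\}$ containing the origin, so that $F=0$ on $\partial\Omega$. On compact subsets of $\Omega$, the $F_k$ are eventually bounded below. Hence $\nabla^2\sqrt F=0$ or $\nabla\Delta F=0$ in distributions on $\Omega$. We distinguish three cases.

Suppose that $\sqrt F$ equals an affine function $\ell$ on $\Omega$. Then $\Omega$ is open and relatively closed in the connected set $\{\ell>0\}$, so the two sets coincide. By \eqref{eq:F3}, $F=\ell^2$ grows subquadratically there. Thus $\ell$ is constant and $F\equiv1$, contradicting \eqref{eq:F2}.

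Suppose that $\Delta F=a>0$ on $\Omega$. The function $F-\frac a4|z|^2$ is harmonic in $\Omega$ and nonpositive on $\partial\Omega$. By \eqref{eq:F3}, it is negative for large $|z|$. The maximum principle gives $F(0)\leq0$, again contradicting \eqref{eq:F2}.

Finally, suppose that $\Delta F=a\leq0$ on $\Omega$. If $\Omega\neq\R^2$, let $z_0$ be a point of $\partial\Omega$ closest to the origin. Hopf's lemma on $B_{|z_0|}$ gives $\liminf_{s\downarrow0}s^{-1}F((1-s)z_0)>0$. However, \eqref{eq:F3} with $z'=z_0$ gives $F((1-s)z_0)\leq(s|z_0|)^{1/\kappa}=o(s)$. Hence $\Omega=\R^2$. A positive superharmonic function on the plane is constant, which contradicts \eqref{eq:F2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:flat}]
Let $\varepsilon_1=(\varepsilon/2)^4$, with $\varepsilon$ from Lemma \ref{l:rigid}. For $\vartheta\in[0,\theta]$, let $\rho^\vartheta$ and $F_x^\vartheta$ be as in Definition \ref{d:flat}, with $\theta$ replaced by $\vartheta$. Since $\rho^\vartheta(x)\leq\varepsilon/2$, the ball $B_{\rho^\vartheta(x)/\varepsilon}(x)$ embeds into $\T^2$. A change of variables gives
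\begin{align*}
\Q(F^\vartheta_x;B_{1/\varepsilon})&\leq\rho^\vartheta(x)^2f(x)^{-3/2}\Q(f)=\vartheta^{1/2}f(x)^{(m-3)/2}\Q(f),\\
\D(F^\vartheta_x;B_{1/\varepsilon})&\leq\rho^\vartheta(x)^4f(x)^{-n-2}\D(f)=\vartheta f(x)^{m-n-2}\D(f).
\end{align*}
Therefore \eqref{eq:small} implies
\begin{equation}\label{eq:rescaled}
\min\{\Q(F^\vartheta_x;B_{1/\varepsilon}),\D(F^\vartheta_x;B_{1/\varepsilon})\}\leq\varepsilon\quad\text{for all }x\in\T^2,\ \vartheta\in(0,\theta].
\end{equation}
The function
\[
\omega(\vartheta)=\max\big\{|F_x^\vartheta(z)-1|:x\in\T^2,\ |z|\leq1\big\}
\]
is continuous and vanishes at $0$. Assume that $\omega(\theta)>\frac12$. Choose $\vartheta\in(0,\theta)$ with $\omega(\vartheta)=\frac12$, and a point $x$ at which the maximum is attained. Then $F=F_x^\vartheta$ satisfies \eqref{eq:F2}. It also satisfies \eqref{eq:F1}, because $\omega(\vartheta)\leq\frac12$ and
\[
\rho^\vartheta(x)\,F(z)^\kappa=\rho^\vartheta\big(x+\rho^\vartheta(x)z\big).
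\]
Thus $F\in\mathscr F$, and \eqref{eq:rescaled} contradicts Lemma \ref{l:rigid}. Hence $\omega(\theta)\leq\frac12$. The $H^2$ bound in Definition \ref{d:flat} now follows from \eqref{eq:rescaled} and Lemma \ref{l:local}.
\end{proof}

\subsection{Lifetime of flat films -- Proof of Proposition \ref{p:life}}\label{ss:life}
We begin with two estimates for the nondegenerate equation.

\begin{lemma}[Local estimate]\label{l:energy}
Let $a>0$, and let $w\in C^\infty([0,T]\times\overline{B_2})$ solve
\[
\partial_tw+a\dv\big((1+w)^n\nabla\Delta w\big)=0 .
\]
Assume that $|w|\leq\frac12$ and $\|w(t)\|_{H^2(B_2)}\leq1$ for all $t$. Then
\[
\|w(T)\|_{H^2(B_1)}^2\leq C_n\big(\|w(0)\|_{H^2(B_2)}^2+aT\big).
\]
\end{lemma}

\begin{proof}
Norms are taken over $B_2$. Fix $\varphi\in C_c^\infty(B_2;[0,1])$ with $\varphi=1$ on $B_1$. Then $u=\varphi^2w$ solves $\partial_tu+a(1+w)^n\Delta^2u=aR$, where
\[
R=(1+w)^n(\Delta^2u-\varphi^2\Delta^2w)-n\varphi^2(1+w)^{n-1}\nabla w\cdot\nabla\Delta w .
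\]
Put $X=\|\Delta^2u\|_2=\|\nabla^4u\|_2$ and $Y=\|\varphi\nabla^3w\|_2$. By the Leibniz rule,
\[
\|\nabla^4u-\varphi^2\nabla^4w\|_2\lesssim1+Y .
\]
An integration by parts gives $Y^2\lesssim\|\varphi^2\nabla^4w\|_2+Y\lesssim1+X+Y$, and so $Y\lesssim1+X^{1/2}$. By Ladyzhenskaya's inequality,
\[
\|\varphi^2\nabla^3w\|_4^2\lesssim Y(1+X+Y)\lesssim1+X^{3/2}.
\]
Since $\|\nabla w\|_4\lesssim1$, we obtain $\|R\|_2\lesssim1+X^{3/4}$. Testing the equation with $\Delta^2u$ yields
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\Delta u\|_2^2\leq a\big(-2^{-n}X^2+C(1+X^{3/4})X\big)\lesssim a .
\]
Finally, $\|w\|_{H^2(B_1)}\lesssim\|\Delta u\|_2\lesssim\|w\|_{H^2(B_2)}$, because $u$ has compact support.
\end{proof}

\begin{lemma}[Higher regularity]\label{l:smooth}
Let $g$ be a smooth solution on $[0,T)\times\T^2$ with $g\geq1/L$ and $\|g(t)\|_{H^2}\leq L$ for all $t$. Then
\[
\int_0^T\|g\|_{H^4}^2\dd t\leq C(1+T),\qquad\|g(t)\|_{H^{k-2}}^2\leq C_k\big(1+t^{-(k-4)/2}\big)\quad(k\geq5),
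\]
with constants depending only on $n$, $L$ and $k$.
\end{lemma}

\begin{proof}
Let $k\geq4$ and $|\alpha|=k-4$. Then $\partial_t\partial^\alpha g+g^n\Delta^2\partial^\alpha g=R_\alpha$, where $R_\alpha$ is a linear combination of products $\partial^\beta(g^n)\,\partial^\gamma g$ with $|\beta|\geq1$, $|\gamma|\geq3$ and $|\beta|+|\gamma|=k$.

Note that $\|g\|_{H^k}\geq1/L$. For $u\in\{g,g^n\}$, Moser's composition estimate gives $\|u\|_{H^2}\lesssim1$ and $\|u\|_{H^k}\lesssim\|g\|_{H^k}$. Hence, for $1\leq i\leq k-1$,
\[
\|\nabla^iu\|_4\lesssim\|u\|_{H^{i+1/2}}\lesssim\|g\|_{H^k}^{(i-3/2)_+/(k-2)} .
\]
Thus $\|R_\alpha\|_2\lesssim\|g\|_{H^k}^{(k-5/2)/(k-2)}$, and this exponent is less than one. Test with $\Delta^2\partial^\alpha g$, sum over $\alpha$ and apply Young's inequality. For $y=\sum_\alpha\|\Delta\partial^\alpha g\|_2^2$, this gives
\[
y'+c\|g\|_{H^k}^2\leq C .
\]
The case $k=4$ is the first claim. For $k\geq5$, interpolation gives $y^{(k-2)/(k-4)}\lesssim\|g\|_{H^k}^2$, and the second claim follows by ODE comparison.
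\end{proof}

\begin{proof}[Proof of Proposition \ref{p:life}]
Let $\delta\in(0,\frac14]$, to be chosen, and let $r(x)=\delta\rho(x)$. For $g\in H^2(\T^2)$, define
\[
w_x[g](z)=\frac{g(x+r(x)z)}{f(x)}-1,\qquad A_i(g)=\sup_{x\in\T^2}\|w_x[g]\|_{H^2(B_i)}\quad(i=1,2).
\]
The radii and normalizations are determined by $f$ and do not change in time. Since $f$ is bounded above and below, $A_1$ and $A_2$ are continuous on $H^2(\T^2)$.

\smallskip
\emph{Step 1: There is $C_1=C_1(K)\geq1$ such that}
\begin{equation}\label{eq:cover}
A_2(f)\leq C_1\delta^{1/2}\qquad\text{\emph{and}}\qquad A_2(g)\leq C_1\big(A_1(g)+\delta^{1/2}\big).
\end{equation}
We have $w_x[f](z)=F_x(\delta z)-F_x(0)$. On $B_{1/2}$, the function $F_x$ is bounded in $H^2$, hence in $W^{1,4}$ and in $C^{1/2}$. The first bound follows by scaling.

For the second, let $z_0\in B_2$, $y=x+r(x)z_0$ and $\lambda=f(y)/f(x)=F_x(\delta z_0)$. Then $|\lambda-1|\leq\frac12$, $|\lambda-1|\lesssim\delta^{1/2}$ and $r(y)=\lambda^{m/4}r(x)$. Consequently,
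\[
w_x[g](z_0+\lambda^{m/4}z)=\lambda\,w_y[g](z)+\lambda-1 .
\]
As $\lambda^{m/4}\in[\frac12,\frac32]$, we get $\|w_x[g]\|_{H^2(B_{1/2}(z_0))}\lesssim A_1(g)+\delta^{1/2}$. A fixed number of such balls covers $B_2$.

\smallskip
\emph{Step 2: An a priori bound.} By the Sobolev embedding, we can fix $\gamma=\gamma(K)>0$ such that $A_2(g)\leq2C_1\gamma$ implies
\begin{equation}\label{eq:boot}
|w_x[g]|\leq\tfrac12\ \text{ on }B_2\quad\text{and}\quad\|w_x[g]\|_{H^2(B_2)}\leq1\quad\text{for all }x .
\end{equation}
Choose $\delta$, and then $c$, depending only on $n$ and $K$, so that
\[
2C_1\delta^{1/2}<\gamma\qquad\text{and}\qquad C_n\big(4C_1^2\delta+c\,\delta^{-4}\big)\leq\gamma^2/4 .
\]
Let $f_i$ be smooth positive functions converging to $f$ in $H^2$. By \eqref{eq:cover}, we may assume that $A_2(f_i)\leq2C_1\delta^{1/2}$. Let $g_i$ be the maximal smooth positive solution with datum $f_i$, defined on $[0,T_i)$.

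Suppose that $t\leq\tau$, $t<T_i$, and $A_1(g_i)\leq\gamma$ on $[0,t]$. By \eqref{eq:cover}, the function $g_i$ satisfies \eqref{eq:boot} on $[0,t]$. Moreover, $w_x[g_i]$ solves the equation of Lemma \ref{l:energy} with
\[
a=\frac{f(x)^n}{r(x)^4}=\frac{f(x)^{n-m}}{\delta^4\theta}\leq\frac{c}{\delta^4\tau},
\]
where we used $m\leq n$. The lemma gives $A_1(g_i(t))\leq\gamma/2$. Since $A_1(f_i)<\gamma$, continuity shows that $A_1(g_i)\leq\gamma$ on all of $[0,\tau]\cap[0,T_i)$.

\smallskip
\emph{Step 3: Conclusion.} Evaluating \eqref{eq:boot} at $z=0$, we find $\frac12f\leq g_i\leq\frac32f$ on this interval. Covering $\T^2$ by finitely many balls $B_{r(x)}(x)$, we also obtain a bound on $\|g_i(t)\|_{H^2}$ that is independent of $i$ and $t$. Thus Lemma \ref{l:smooth} applies.

If $T_i\leq\tau$, then $g_i$ extends to a smooth positive function on $[0,T_i]\times\T^2$ and can be continued, which is impossible. Hence $T_i>\tau$. By Lemma \ref{l:smooth} and the equation, $(g_i)$ is bounded in
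\[
L^\infty(0,\tau;H^2)\cap L^2(0,\tau;H^4)\cap H^1(0,\tau;L^2)
\]
and in $C^k([t_0,\tau]\times\T^2)$ for all $k$ and all $t_0\in(0,\tau)$. A subsequence converges uniformly on $[0,\tau]\times\T^2$, and its limit has the required properties.
\end{proof}

\section{Entropy, uniqueness and existence for weak solutions}\label{s:weak}

\subsection{Entropy identities -- Proof of Proposition \ref{p:entropy}}
Entropy estimates are usually derived along an approximation scheme. We show that the ones we need hold for every weak solution.

\begin{lemma}\label{l:entropy}
Let $\psi\equiv1$, or let $\psi(s)=(s+\eta)^{-1/2}$ with $\eta>0$. Put
\[
G(s)=\int_s^\infty(r-s)\,\psi(r)\,r^{-n}\dd r .
\]
If $h$ is a weak solution and $\int G(h_0)<\infty$, then for all $t\geq0$,
\begin{equation}\label{eq:entropy}
\int G(h(t))+\int_0^t\!\!\int\Delta h\,\dv(\psi(h)\nabla h)=\int G(h_0).
\end{equation}
\end{lemma}

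\begin{proof}
We use the following inequality for $0\leq f\in H^2(\T^2)$, cf.\ \cite{LV}:
\begin{equation}\label{eq:LV}
\int_{\{f>0\}}\frac{|\nabla f|^4}{f^2}\lesssim\int|\Delta f|^2 .
\end{equation}
For $f>0$, it follows from $\int f^{-2}|\nabla f|^4=\int f^{-1}\dv(|\nabla f|^2\nabla f)$ and the Cauchy--Schwarz inequality. In general, apply this to $f+\nu$ and let $\nu\downarrow0$.

For $\nu>0$, define $G_\nu$ like $G$, with $r^{-n}$ replaced by $(r+\nu)^{-n}$. Then $G_\nu$ is smooth on $[0,\infty)$ with bounded derivatives. Mollify $\partial_th+\dv J=0$ in space, apply the chain rule, and remove the mollification using $\nabla h\in L^2(0,t;L^4)$ and $J\in L^2(0,t;L^{4/3})$. This gives
\begin{align*}
\int G_\nu(h(t))-\int G_\nu(h_0)&=\int_0^t\!\!\int G_\nu''(h)\nabla h\cdot J\\
&=-\int_0^t\!\!\int\big(\psi_\nu(h)|\Delta h|^2+\psi_\nu'(h)|\nabla h|^2\Delta h\big),
\end{align*}
where $\psi_\nu(s)=\psi(s)s^n(s+\nu)^{-n}$. The second equality is \eqref{eq:flux} with $\xi=G_\nu''(h)\nabla h\in H^1$.

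As $\nu\downarrow0$, we have $G_\nu\uparrow G$. Moreover, $\psi_\nu\to\psi$ and $\psi_\nu'\to\psi'$ on $(0,\infty)$, and $|\psi_\nu(s)|+s|\psi_\nu'(s)|$ is bounded uniformly in $s$ and $\nu$. On $\{h=0\}$ we have $\Delta h=0$ a.e. On $\{h>0\}$ the last integrand is dominated by $C(|\Delta h|^2+h^{-2}|\nabla h|^4)$, which is integrable by \eqref{eq:LV}. Monotone and dominated convergence yield \eqref{eq:entropy}.
\end{proof}

The computation below is the endpoint case of the one in \cite{DGG}.

\begin{proof}[Proof of Proposition \ref{p:entropy}]
Multiply the identity $\frac12\Delta|\nabla v|^2=|\nabla^2v|^2+\nabla v\cdot\nabla\Delta v$ by $v$ and integrate. For smooth $v$, and by density for $v\in H^2$, we obtain
\[
\frac32\int|\nabla v|^2\Delta v=\int v\big(|\nabla^2v|^2-|\Delta v|^2\big).
\]
Take $\psi(s)=(s+\eta)^{-1/2}$ and $v=\sqrt{h(t)+\eta}$. Then $\psi(h)\nabla h=2\nabla v$, and hence
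\begin{align*}
\int\Delta h\,\dv(\psi(h)\nabla h)&=4\int\big(v\Delta v+|\nabla v|^2\big)\Delta v\\
&=\frac43\int v|\Delta v|^2+\frac83\,\Q(h(t)+\eta).
\end{align*}
As $\eta\downarrow0$, the corresponding $G$ increases to $c_ns^{3/2-n}$, where $1/c_n=(n-\frac12)(n-\frac32)\geq\frac34$. By \eqref{eq:entropy},
\[
\int G(h(t))+\frac83\int_0^t\Q(h(s)+\eta)\dd s\leq c_nS_0 .
\]
Both claims follow, the first by monotone convergence.
\end{proof}

\subsection{Weak-strong uniqueness -- Proof of Proposition \ref{p:ws}}
We use the relative entropy method. For a related fourth-order system, it is combined with a relative energy in \cite{HJT}. Here the entropy alone suffices, which is why no energy inequality is needed.

\begin{proof}[Proof of Proposition \ref{p:ws}]
Constants may depend on $g$ and $h$. Let $G$ be as in Lemma \ref{l:entropy} with $\psi\equiv1$, so that $G$ is a multiple of $r^{2-n}$ and $G''(r)=r^{-n}$. On $[s,s+\tau]$, define
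\[
w=h-g,\qquad b=(h/g)^n-1,\qquad E=\int\big(G(h)-G(g)-G'(g)w\big).
\]

\emph{Step 1: The function $E$ is absolutely continuous, and}
\begin{equation}\label{eq:relative}
E'+\|\Delta w\|_2^2=\int\Delta w\,\dv(b\nabla g)-\int\Big(b-\frac{nw}{g}\Big)\nabla g\cdot\nabla\Delta g .
\end{equation}
By Lemma \ref{l:entropy}, $\frac{\mathrm d}{\mathrm dt}\int G(h)=-\|\Delta h\|_2^2$. The function $G'(g)$ belongs to $H^1(L^2)\cap L^\infty(W^{1,4})$. By mollification in space, it is an admissible test function for $\partial_th+\dv J=0$. The two terms containing $G'(g)\partial_tg$ cancel, and we get
\begin{align*}
E'&=-\|\Delta h\|_2^2-\int J\cdot g^{-n}\nabla g-\int g^{-n}w\,\partial_tg\\
&=-\|\Delta h\|_2^2+\int\Delta h\,\dv\big((1+b)\nabla g\big)+\int\Delta w\,\Delta g+\int\frac{nw}g\,\nabla g\cdot\nabla\Delta g .
\end{align*}
In the second line we used \eqref{eq:flux} with $\xi=g^{-n}\nabla g$ and the equation for $g$. Now \eqref{eq:relative} follows from $-|\Delta h|^2+\Delta h\,\Delta g+\Delta w\,\Delta g=-|\Delta w|^2$ and
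\[
\int\Delta h\,\dv(b\nabla g)=\int\Delta w\,\dv(b\nabla g)-\int b\,\nabla g\cdot\nabla\Delta g .
\]

\emph{Step 2: Conclusion.} Put $X=\|\Delta w\|_2$, $Y=\|w\|_1$ and $\Lambda=1+\|g\|_{H^4}$. Since $\int w=0$, the Gagliardo--Nirenberg inequalities give
\[
\|w\|_\infty\lesssim Y^{1/3}X^{2/3},\qquad\|\nabla w\|_4\lesssim Y^{1/6}X^{5/6}.
\]
Since $g\in L^\infty(H^2)$, we also have $\|\Delta g\|_4\lesssim\Lambda^{1/4}$ and $\|\nabla\Delta g\|_2\lesssim\Lambda^{1/2}$. As $g$ is bounded above and below,
\begin{gather*}
|b|\lesssim(1+h)^{n-1}|w|,\qquad|b-nw/g|\lesssim(1+h)^{n-2}w^2,\\
|\nabla b|\lesssim h^{n-1}\big(|\nabla w|+|w||\nabla g|\big).
\end{gather*}
Both $h$ and $\nabla g$ lie in $L^\infty(L^q)$ for every $q<\infty$. By the H\"older and Young inequalities, the right-hand side of \eqref{eq:relative} is therefore at most
\[
CX\big(\|\nabla w\|_4+\Lambda^{1/4}\|w\|_\infty\big)+C\Lambda^{1/2}\|w\|_\infty^2\leq X^2+C\Lambda^{3/2}Y^2 .
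\]
Finally, $G$ is convex and $G''\gtrsim1$ on $(0,1+\sup g]$. Hence the integrand of $E$ is at least $c\,w^2/(1+|w|)$, and
\[
Y^2\leq\int\frac{w^2}{1+|w|}\int(1+|w|)\lesssim E .
\]
Thus $E'\lesssim\Lambda^{3/2}E$, where $\Lambda\in L^2(s,s+\tau)$ and $E(s)=0$. Gr\"onwall's lemma gives $E=0$, and so $w=0$.
\end{proof}

\subsection{Weak solutions -- Proof of Proposition \ref{p:existence}}\label{ss:existence}

\begin{proof}[Proof of Proposition \ref{p:existence}]
We follow \cite{BF,EG,Gr}. For $\nu\in(0,1)$, let
\[
M_\nu(s)=\nu+\frac{|s|^n}{1+\nu|s|^n}\quad(s\in\R).
\]
This mobility lies between two positive constants. The Fourier--Galerkin method, tested with $-\Delta h$, therefore yields a solution
\[
h_\nu\in L^\infty(0,\infty;H^1)\cap L^2_{\rm loc}([0,\infty);H^3)\cap H^1_{\rm loc}([0,\infty);H^{-1})
\]
of $\partial_th_\nu+\dv J_\nu=0$ with $J_\nu=M_\nu(h_\nu)\nabla\Delta h_\nu$ and $h_\nu(0)=h_0$. It conserves mass, and $j_\nu=M_\nu(h_\nu)^{1/2}\nabla\Delta h_\nu$ satisfies
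\[
\|\nabla h_\nu(t)\|_2^2+2\int_0^t\|j_\nu\|_2^2\dd s\leq\|\nabla h_0\|_2^2 .
\]
Define $\Gamma_\nu$ by $\Gamma_\nu''=1/M_\nu$ and $\Gamma_\nu(1)=\Gamma_\nu'(1)=0$. Since $M_\nu(s)\geq\frac12\min\{|s|^n,1\}$, we have $0\leq\Gamma_\nu(s)\lesssim s^{2-n}+s^2$ for $s>0$. Testing with $\Gamma_\nu'(h_\nu)$ gives
\[
\int\Gamma_\nu(h_\nu(t))+\int_0^t\|\Delta h_\nu\|_2^2\dd s=\int\Gamma_\nu(h_0)\lesssim\int\big(h_0^{2-n}+h_0^2\big).
\]
Thus the norms \eqref{eq:norms} are bounded uniformly in $\nu$. Moreover, $\Gamma_\nu\geq\Gamma_\nu(0)$ on $(-\infty,0]$ and $\Gamma_\nu(0)\to\infty$. Hence the measure of $\{h_\nu(t)\leq0\}$ tends to zero for every $t$.

Since $M_\nu(s)\leq1+|s|^n$, the fluxes $J_\nu$ are bounded in $L^2(0,\infty;L^{4/3})$. By the Aubin--Lions--Simon lemma \cite{Si}, along a subsequence,
\[
h_\nu\to h\quad\text{in }C([0,T];L^q)\cap L^2(0,T;W^{1,4})\quad\text{for all }q,T<\infty,
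\]
while $\Delta h_\nu\rightharpoonup\Delta h$ and $j_\nu\rightharpoonup j$ in $L^2$. In particular, $h\geq0$. We have $M_\nu\to|\cdot|^n$ in $C^1_{\rm loc}(\R)$ and $|M_\nu'(s)|\leq n|s|^{n-1}$. Hence
\[
M_\nu(h_\nu)^{1/2}\to h^{n/2}\ \text{ in }L^\infty(0,T;L^q),\qquad M_\nu(h_\nu)\to h^n\ \text{ in }L^2(0,T;H^1).
\]
It follows that $J_\nu\rightharpoonup h^{n/2}j$. We can thus pass to the limit, in space-time distributions, in the equation and in
\[
\int J_\nu\cdot\xi=-\int\Delta h_\nu\,\dv\big(M_\nu(h_\nu)\xi\big).
\]
By separability, \eqref{eq:flux} holds for a.e.\ $t$, so $h$ is a weak solution. The argument of this paragraph, with $M_\nu(s)$ replaced by $s^n$, also proves the compactness assertion.
\end{proof}

\end{document}
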